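\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\mad}{mad}
\newcommand{\sm}{\smallsetminus}
\setlist[enumerate]{label=(\alph*)}

\begin{document}
\title{A criterion for equitable list coloring of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kierstead, Kostochka and Xiang found the sharp sparseness conditions under which a graph with minimum degree at least $2$ is strongly equitably (SE) $3$-choosable or SE $4$-choosable. For every $k\ge5$ we give a necessary and sufficient condition for a graph with maximum average degree less than $4-\frac6k$ to have an SE coloring from given lists of size $k$. Nothing is assumed about the minimum or maximum degree. For large $k$ the condition remains sufficient below $4-\frac6{2k-1}$, and this bound is optimal.

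As a consequence, every $(\frac75,-\frac35)$-sparse graph with minimum degree at least $2$ is SE $5$-choosable, which is sharp. We also show that for $k\ge4$, an $n$-vertex graph with maximum average degree less than $4-\frac6k$ is equitably $k$-colorable if and only if each vertex lies in an independent set of size $\lfloor n/k\rfloor$. For $k=3$ this statement is the known theorem on forests.
\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite and simple. A graph $G=(V,E)$ has $n=|G|$ vertices, $\|G\|$ edges and minimum degree $\delta(G)$. For $S\subseteq V$ we abbreviate $\|G[S]\|$ to $\|S\|$. The largest value of $2\|S\|/|S|$ over nonempty $S\subseteq V$ is the \emph{maximum average degree}, $\mad(G)$. We call $G$ \emph{$(a,b)$-sparse} if $\|S\|\le a|S|+b$ whenever $|S|\ge2$.

\subsection{Equitable coloring}
A proper $k$-coloring is \emph{equitable} if each of its $k$ classes has $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ vertices. Hajnal and Szemer\'edi \cite{HS} proved that one exists whenever $k$ exceeds the maximum degree. Sparse graphs often need far fewer colors \cite{KNP}, but a single vertex of large degree can be an obstacle. Write $\alpha_v$ for the largest size of an independent set containing $v$. An equitable $k$-coloring can exist only if $\alpha_v\ge\lfloor n/k\rfloor$ for all $v$. For forests the converse is due to Chen and Lih \cite{CL} and to Miyata, Tokunaga and Kaneko; see Chang \cite{Chang}.

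\begin{thm}[\cite{Chang,CL}]\label{thm:forest}
For $k\ge3$, a forest is equitably $k$-colorable if and only if $\alpha_v\ge\lfloor n/k\rfloor$ for every vertex $v$.
\end{thm}

Cranston and Mahmoud \cite{CM} extended this to outerplanar graphs when $k\ge6$. For planar graphs with $k\ge40$, and for $d$-degenerate graphs with $k\ge(2d+5)3^{d-1}$, they gave conditions involving several vertices of largest degree. Another way to remove the obstacle is to forbid leaves. Luo, Sereni, Stephens and Yu \cite{LSSY} showed that planar graphs with minimum degree at least $2$ and girth at least $10$ are equitably $k$-colorable for all $k\ge4$.

\subsection{Equitable and strongly equitable list coloring}
Let $L$ be a \emph{$k$-list assignment}, so each vertex $v$ has a set $L(v)$ of $k$ colors. An \emph{$L$-coloring} is a proper coloring $f$ with $f(v)\in L(v)$ for all $v$. Following Kostochka, Pelsmajer and West \cite{KPW}, $G$ is \emph{equitably $k$-choosable} if every such $L$ admits an $L$-coloring whose classes have size at most $\lceil n/k\rceil$. Throughout the paper we write
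\[
n=kq+r,\qquad 0\le r<k.
\]
An $L$-coloring is \emph{strongly equitable} (SE) if no class has more than $q+1$ vertices and at most $r$ classes have exactly $q+1$. If every $k$-list assignment admits one, then $G$ is \emph{SE $k$-choosable}. This property was introduced by Kierstead, Kostochka and Xiang \cite{KKXp}, and it implies both equitable $k$-choosability and equitable $k$-colorability. Our starting point is their theorem on sparse graphs.

\begin{thm}[Kierstead, Kostochka and Xiang \cite{KKX}]\label{thm:KKX}
Let $\delta(G)\ge2$. If $G$ is $(\frac76,\frac13)$-sparse then it is SE $3$-choosable, and if $G$ is $(\frac54,\frac12)$-sparse then it is SE $4$-choosable. Both bounds are sharp.
\end{thm}

They expected that these graphs are SE $k$-choosable for larger $k$ as well. They also announced work on $k=5$, for which they predicted a threshold near maximum average degree $\frac{14}5$.

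We treat all $k\ge5$, drop the hypothesis on minimum degree, and determine exactly when an SE coloring exists. For lists, the condition of Theorem~\ref{thm:forest} is too weak even in star forests (Example~\ref{ex:stars}). We replace it by the following.
\begin{enumerate}[label=($\star$)]
\item Every vertex $v$ has a color $c\in L(v)$ such that, for every set $T$ of $k-1$ colors, some $L$-coloring of $G$ gives $v$ the color $c$ and colors at least $\lfloor n/k\rfloor$ vertices outside $T$.
\end{enumerate}
The coloring in ($\star$) may depend on $T$, and its classes may be arbitrarily large.

\begin{thm}\label{thm:main}
There is a constant $k_0$ with the following property. Suppose that
\begin{enumerate}
\item $k\ge5$ and $\mad(G)<4-\frac6k$, or
\item $k\ge k_0$ and $\mad(G)<4-\frac6{2k-1}$.
\end{enumerate}
Then for every $k$-list assignment $L$, the graph $G$ has an SE $L$-coloring if and only if \textup{($\star$)} holds. For every $k\ge3$ this equivalence fails for a graph with maximum average degree exactly $4-\frac6{2k-1}$.
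\end{thm}

From (a) we derive the continuation of Theorem~\ref{thm:KKX}. Let $F_5$ consist of five triangles that share one vertex and are otherwise disjoint.

\begin{thm}\label{thm:mindeg}
Let $k\ge5$ and $\delta(G)\ge2$. If $\mad(G)<4-\frac6k$ and $F_5\not\subseteq G$, then $G$ is SE $k$-choosable. In particular, $G$ is SE $5$-choosable if
\begin{equation}\label{eq:five}
5\|S\|\le7|S|-3\quad\text{for all nonempty }S\subseteq V.
\end{equation}
The bound \eqref{eq:five} is sharp for infinitely many graphs.
\end{thm}

Thus $\frac{14}5$ is the exact threshold for five colors once $F_5$ is excluded. Without this exclusion the threshold is $\mad(F_5)=\frac{30}{11}$; see Example~\ref{ex:five}. The graphs in Theorem~\ref{thm:KKX} have maximum average degree less than $\frac{14}5$ and contain no $F_5$, so they are indeed SE $k$-choosable for every $k\ge5$. So are all planar graphs with minimum degree at least $2$ and girth at least $7$.

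For ordinary coloring our method also covers $k=4$. Forests are the graphs with $\mad(G)<4-\frac63$, so Theorem~\ref{thm:forest} is the case $k=3$ of the next statement.

\begin{thm}\label{thm:ordinary}
Suppose that $k\ge4$ and $\mad(G)<4-\frac6k$, or that $k\ge k_0$ and $\mad(G)<4-\frac6{2k-1}$. Then $G$ is equitably $k$-colorable if and only if $\alpha_v\ge\lfloor n/k\rfloor$ for every vertex $v$.
\end{thm}

Section~\ref{sec:setup} outlines the argument and fixes notation, and Section~\ref{sec:ex} gives the examples. Section~\ref{sec:gen} contains two lemmas on general graphs. Sections~\ref{sec:bar}--\ref{sec:finish} prove Theorem~\ref{thm:main}(a) and the case $k=4$ of Theorem~\ref{thm:ordinary}. Theorem~\ref{thm:mindeg} is proved in Section~\ref{sec:mindeg} and Theorem~\ref{thm:main}(b) in Section~\ref{sec:large}. Section~\ref{sec:rem} lists what remains open.

\section{Setup}\label{sec:setup}

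\subsection{Organization of proof}
The proof of Theorem~\ref{thm:KKX} uses reducible subgraphs and discharging. We argue globally instead. In a counterexample, fix a coloring $g$ of the vertices of degree at least $k$ and try to extend it to an SE coloring. We show that the failure is explained by a unique set $\tau(g)$ of $k-1$ colors: every extension of $g$ colors too few vertices outside $\tau(g)$. By ($\star$), we can fix the color of any one vertex without making $\tau$ constant. On the other hand, an edge count severely limits how $\tau$ can change when a single vertex is recolored. These two facts turn out to be incompatible.

\subsection{Notation}
We write $S+x$ for $S\cup\{x\}$, $S-x$ for $S\sm\{x\}$, and $[k]$ for $\{1,\dots,k\}$. Let $N(S)$ be the set of vertices with a neighbor in $S$, and put $d_S(x):=|N(x)\cap S|$. For a color $\beta$, let $V_\beta:=\{v:\beta\in L(v)\}$. Set
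\[
\rho:=2-\frac3k\qquad\text{and}\qquad\kappa(b):=bq+\min\{b,r\}.
\]
Then $\kappa(b)\ge bn/k$ for $b\le k$, $\kappa(k-1)=n-q$, and $\kappa(b)\ge n$ for $b\ge k$. The inequality $\mad(G)<4-\frac6k$ says that
\begin{equation}\label{eq:sparse}
\|S\|<\rho|S|\quad\text{for all nonempty }S\subseteq V.
\end{equation}

A coloring is \emph{$t$-bounded} if no class has more than $q+1$ vertices and at most $t$ classes have exactly $q+1$. So SE means $r$-bounded. For a coloring $f$ and a set $T$ of colors, let $B(f,T)$ be the set of vertices colored from $T$, and let $A(f,T)$ be the set of vertices colored outside $T$. A vertex $u\in B(f,T)$ is \emph{stuck} if every color of $L(u)\sm T$ appears on a neighbor of $u$. Otherwise we can \emph{lift} $u$, that is, properly recolor it from $L(u)\sm T$. A stuck vertex stays stuck when other vertices are lifted.

\begin{lem}\label{lem:nec}
If $G$ has an SE $L$-coloring, then \textup{($\star$)} holds. It also holds if all lists equal $[k]$, $G$ is $(k-1)$-colorable, and $\alpha_v\ge q$ for all $v$.
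\end{lem}
\begin{proof}
In an SE coloring, any $k-1$ colors cover at most $\kappa(k-1)=n-q$ vertices. This gives the first claim. For the second, take $c=1$, and given $T$ pick $\beta\in[k]\sm T$. If $\beta=1$, take an independent set containing $v$ of size at least $q$. Otherwise take one in $G-v$ of size at least $(n-1)/(k-1)\ge q$. Color this set with $\beta$, and color the remaining vertices from $[k]-\beta$, so that $v$ receives $1$.
\end{proof}

\begin{lem}\label{lem:order}
Suppose that $k\ge4$ and \eqref{eq:sparse} holds.
\begin{enumerate}
\item $G$ is $3$-degenerate, and it is $2$-degenerate if $k\le5$.
\item Any two vertices have fewer than $4k/3$ common neighbors.
\item If $k\ge5$, then every vertex $z$ starts an ordering of $V$ in which each vertex has at most $k-3$ earlier neighbors.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate. If two vertices have $m$ common neighbors, then $2m<\rho(m+2)$. So $3m/k<4$, which is (b).

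If (c) fails, then there is a nonempty $S\subseteq V-z$ all of whose vertices have at least $k-2$ neighbors in $S+z$. Then $s:=|S|\ge k-2$ and $\|S\|+\|S+z\|\ge(k-2)s$. For $k\ge6$ this is impossible, because $\rho(2s+1)<4s$. For $k=5$, \eqref{eq:sparse} gives $15s\le(7s-1)+(7s+6)$, so $3\le s\le5$. But sets of $3,4,5,6$ vertices span at most $3,5,6,8$ edges, respectively. Hence $\|S\|+\|S+z\|<3s$, a contradiction.
\end{proof}

\section{Sharpness examples}\label{sec:ex}

Our first construction is modeled on the examples for four colors in \cite{KKX}.

\begin{example}\label{ex:five}
There are arbitrarily large graphs $G$ and $G'$ with minimum degree $2$ and no equitable $5$-coloring such that $5\|S\|\le7|S|-2$ for all nonempty $S\subseteq V(G)$, while $\mad(G')=\frac{14}5$ and $F_5\not\subseteq G'$.
\end{example}
\begin{proof}
Fix a vertex $x$. Form $J$ from $x$ and an edge $ab$ by adding two $x,a$-paths and one $x,b$-path, each of length $2$. Form $J^+$ by adding a second $x,b$-path of length $2$. We glue copies of these graphs and of $K_3$ at $x$. For $G$ use five triangles and $m\ge0$ copies of $J$. For $G'$ use four triangles, $m-1\ge0$ copies of $J$ and one copy of $J^+$. Then $|G|=5m+11$ and $|G'|=5m+10$. In both graphs $\alpha_x=m+1<\lfloor n/5\rfloor$.

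Put $p(S):=5\|S\|-7|S|$. A nonempty set avoiding $x$ induces a forest, so it has $p(S)\le-7$. Now let $x\in S$. For $j=1,\dots,6$, any $j$ vertices of $J^+-x$ span together with $x$ at most $1,2,4,5,7,9$ edges, respectively. So, starting from $p(\{x\})=-7$, a copy of $J$ adds at most $0$, the copy of $J^+$ adds at most $3$, and a triangle adds at most $1$. Whole copies attain these values. Thus the maximum of $p$ is $-2$ in $G$ and $0$ in $G'$.
\end{proof}

The next example proves the last sentence of Theorem~\ref{thm:main}. A similar planar obstruction appears in \cite{CM}.

\begin{example}\label{ex:book}
For $k\ge3$, the graph $K_{1,1,2k-3}$ has maximum average degree $4-\frac6{2k-1}$. With all lists equal to $[k]$, it satisfies ($\star$) but has no SE $L$-coloring.
\end{example}
\begin{proof}
Any $s\ge2$ vertices span at most $2s-3$ edges, with equality for $s=2k-1$. Since $q=1$, Lemma~\ref{lem:nec} gives ($\star$). An equitable $k$-coloring would have only one class of size $1$, but two vertices are adjacent to all others.
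\end{proof}

\begin{example}\label{ex:stars}
For $k\ge3$, some star forest satisfies $\alpha_v\ge\lfloor n/k\rfloor$ for all $v$ and is not equitably $k$-choosable.
\end{example}
\begin{proof}
Put $m:=k+1$, $q:=k^2m+1$ and $C:=\{k+1,\dots,2k\}$. For each $c\in[k]$ take a star $S_c$ whose center has list $C$ and which has, for each $j\in C$, exactly $m$ leaves with list $[k]-c+j$. Add a star with center $z$ and $(k-1)q-k\ge q$ leaves, all of whose vertices have list $[k]$. Then $n=kq$, and $\alpha_v\ge q$ for all $v$. Suppose that $z$ receives $c$. The color of the center of $S_c$ forces $m$ of its leaves into $[k]-c$. So at most $1+k+k^2m-m<q$ vertices are colored outside $[k]-c$, and some class has more than $q$ vertices.
\end{proof}

\section{Shifting and counting in general graphs}\label{sec:gen}

The first lemma is the familiar shifting argument from proofs of the Hajnal--Szemer\'edi Theorem \cite{HS,KK08}. It was adapted to lists in \cite{KK13,KKXp}.

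\begin{lem}\label{lem:shift}
Let $H\subseteq G$ have finite lists $M(v)$ of arbitrary sizes, let $f_0$ be an $M$-coloring of $H$, and let $t\ge0$. Then $H$ has an $M$-coloring $f$ such that:
\begin{enumerate}
\item for every set $T$ of colors, $|A(f_0,T)|\ge q$ implies $|A(f,T)|\ge q$;
\item either $f$ is $t$-bounded, or there is $T\subseteq\bigcup_vM(v)$ such that
\[
|B(f,T)|>|T|q+\min\{|T|,t\}
\]
and each $u\in B(f,T)$ has a neighbor in $H$ of every color in $M(u)\sm T$.
\end{enumerate}
\end{lem}
\begin{proof}
Given a coloring, draw an arc from a color $\beta$ to another color $\gamma$ if some vertex colored $\beta$ has $\gamma$ in its list and has no neighbor colored $\gamma$. Moving one such vertex along each arc of a directed path keeps the coloring proper. The first class loses a vertex, the last gains one, and the other sizes do not change. Starting from $f_0$, do this as long as some class of size at least $q+1$ reaches a class that is smaller by at least $2$. The sum of the squares of the class sizes decreases, so the process ends, say with $f$. A class that shrinks keeps at least $q$ vertices, which gives (a).

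Suppose $f$ is not $t$-bounded. If some class has at least $q+2$ vertices, let $T$ be the set of colors reachable from it, including its own. Then $|B(f,T)|>|T|(q+1)$. Otherwise more than $t$ classes have size $q+1$, and we let $T$ be the set of colors reachable from them. Then $|B(f,T)|>|T|q+t$. In both cases no arc leaves $T$, which gives (b).
\end{proof}

The second lemma is Tur\'an's bound $\|H\|\ge2|H|-3\alpha(H)$ with one extra term. For vertex sets $I$ and $S$, put $\sigma_I(S):=\sum_{x\in S}\max\{0,d_I(x)-2\}$.

\begin{lem}\label{lem:turan}
If $I$ is a maximum independent set of $G[R]$, then $\|R\|\ge2|R|-3|I|+\sigma_I(R)$.
\end{lem}
\begin{proof}
Every vertex of $R\sm I$ has a neighbor in $I$. Say $p$ of them have exactly one. Then $2|R\sm I|-p+\sigma_I(R)$ edges of $G[R]$ meet $I$. For $v\in I$, the vertices of $R$ whose only neighbor in $I$ is $v$ form a clique, since $I$ is maximum. These cliques contain at least $p-|I|$ further edges.
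\end{proof}

\section{Forbidden barriers in counterexamples}\label{sec:bar}

In Sections~\ref{sec:bar}--\ref{sec:finish} we assume that $k\ge4$, that \eqref{eq:sparse} holds, and that $L$ is a $k$-list assignment for which $G$ has no SE $L$-coloring. A vertex is \emph{big} if its degree is at least $k$, and \emph{small} otherwise. Let $X$ be the set of big vertices. Any partial $L$-coloring whose domain contains $X$ extends greedily to $G$.

A \emph{barrier} is a pair $(T,B)$, where $T$ is a set of at most $k-2$ colors and $B\subseteq V$, such that
\begin{enumerate}[label=(B\arabic*)]
\item $|B|>\kappa(|T|)$, and $G[B]$ has an $L$-coloring with colors from $T$;
\item every small $u\in B$ has at least $|L(u)\sm T|$ neighbors outside $B$;
\item if $|T|=k-2$, then $G-B$ has an $L$-coloring with colors outside $T$.
\end{enumerate}

\begin{lem}\label{lem:barrier}
There is no barrier.
\end{lem}
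\begin{proof}
Choose a barrier $(T,B)$ with $b:=|T|\ge1$ minimum, and put $a:=k-b\ge2$. We will split $V$ into two parts, and color one inside $T$ and the other outside $T$. First note that
\begin{equation}\label{eq:meets}
\text{every }S\subseteq B\text{ meets at least }a|S|\text{ edges.}
\end{equation}
Indeed, each small vertex of $S$ sends at least $a$ edges out of $B$. The set $S':=S\cap X$ meets at least $k|S'|-\|S'\|$ other edges. Finally $\|S'\|\le b|S'|$, by (B1) if $b=1$ and by \eqref{eq:sparse} if $b\ge2$.

\smallskip
\emph{Step 1: some $A\supseteq V\sm B$ with $|A|=n-\kappa(b)$ has an $L$-coloring with colors outside $T$.}
Every list has at least $a$ colors outside $T$. If $a=3$, then \eqref{eq:meets} gives $3(k-3)n/k<\rho n$, so $k\le5$. Hence for $a\ge3$ the graph $G$ is $(a-1)$-degenerate by Lemma~\ref{lem:order}(a), and any superset of $V\sm B$ of the right size works.

Let $a=2$. Using (B3), choose a maximal $A'\supseteq V\sm B$ that is colorable outside $T$. It suffices to show that $|A'|\ge n-\kappa(b)$. Suppose not. Then $|A'|<2n/k$, and $B':=V\sm A'$ has more than $(k-2)n/k$ vertices. Let $A''$ be the set of nonisolated vertices of $G[A']$. Each $u\in B'$ has at least two neighbors in $A''$. Otherwise we could color $u$ outside $T$ and then recolor its neighbors in $A'\sm A''$, contrary to maximality. Therefore
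\[
\|B'\cup A''\|-\rho|B'\cup A''|\ge(2-\rho)|B'|-\Bigl(\rho-\frac12\Bigr)|A''|
=\frac3k\Bigl(|B'|-\frac{k-2}2|A''|\Bigr)>0,
\]
contradicting \eqref{eq:sparse}.

\smallskip
\emph{Step 2: $B_0:=V\sm A$ has a $\min\{b,r\}$-bounded $L$-coloring with colors from $T$.}
We have $B_0\subseteq B$ and $|B_0|=\kappa(b)$. By (B1) we may apply Lemma~\ref{lem:shift} to $G[B_0]$ with the lists $L(v)\cap T$. If the claim fails, we obtain $T'\subseteq T$ and a set $B'\subseteq B_0$, colored from $T'$, with $|B'|>\kappa(|T'|)$. So $|T'|<b$. Each small $u\in B'$ has at least $|(L(u)\cap T)\sm T'|$ neighbors in $B_0\sm B'$ and at least $|L(u)\sm T|$ neighbors outside $B$. Thus $(T',B')$ is a barrier, contrary to the choice of $b$.

\smallskip
\emph{Step 3: with $t:=r-\min\{b,r\}$, the set $A$ has a $t$-bounded $L$-coloring with colors outside $T$.}
Here $|A|=aq+t$ and $t<a$. By Step~1 we may apply Lemma~\ref{lem:shift} to $G[A]$ with the lists $L(v)\sm T$. If the claim fails, we obtain a set of $j$ colors covering more than $jq+\min\{j,t\}$ vertices. Then $1\le j\le a-1$, and these colors cover more than $j|A|/a$ vertices. Each of these vertices has at least $a-j$ neighbors in the rest of $A$. So $\|A\|>j(a-j)|A|/a\ge(a-1)|A|/a$. By \eqref{eq:meets} and $|B_0|\ge bn/k$,
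\[
\|G\|>\frac{a-1}a(n-|B_0|)+a|B_0|\ge(a-1+ab)\frac nk=\rho n+(a-2)(b-1)\frac nk,
\]
contradicting \eqref{eq:sparse}.

\smallskip
The colorings of Steps 2 and 3 use disjoint sets of colors. Together they form an SE $L$-coloring of $G$, a contradiction.
\end{proof}

\section{Light sets in counterexamples}\label{sec:light}

In this section and the next, $g,g_1,g_2,\dots$ denote $L$-colorings of $G[X]$. A set $T$ of $k-1$ colors is \emph{light} for $g$ if $g$ extends to an $L$-coloring $f$ of $G$ such that $|A(f,T)|<q$ and every small vertex of $B(f,T)$ is stuck. We call such an $f$ a \emph{certificate}.

\begin{lem}\label{lem:light}
\leavevmode
\begin{enumerate}
\item Every $g$ has a light set contained in $\bigcup_vL(v)$. Moreover, if some extension $f_0$ of $g$ has $|A(f_0,T)|\ge q$, then $g$ has a light set different from $T$.
\item If $f'$ arises from a certificate for $T$ by a sequence of lifts, then $|A(f',T)|<q$.
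\end{enumerate}
\end{lem}
\begin{proof}
(a) Give each $x\in X$ the list $\{g(x)\}$, and apply Lemma~\ref{lem:shift} with $t=r$ to an extension $f_0$ of $g$. We obtain $f$ and $T'$ such that $|B(f,T')|>\kappa(|T'|)$ and all small vertices of $B(f,T')$ are stuck. The inequality gives $|T'|\le k-1$, and Lemma~\ref{lem:barrier} gives $|T'|=k-1$. So $|A(f,T')|<q$, and $T'$ is light. The second claim follows from Lemma~\ref{lem:shift}(a).

(b) Otherwise we may stop the sequence when $C:=A(f',T)$ has exactly $q$ vertices. All small vertices outside $C$ are still stuck. Apply Lemma~\ref{lem:shift} with $t=r$ to $G-C$ with the lists $L(v)\cap T$, and keep $f'$ on $C$. The resulting coloring of $G$ is not SE. So we obtain $T'\subseteq T$ covering a set $B'$ with $\kappa(|T'|)<|B'|\le\kappa(k-1)$. Thus $|T'|\le k-2$. Each small $u\in B'$ has neighbors of all colors in $L(u)\sm T'$, so $(T',B')$ is a barrier, a contradiction.
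\end{proof}

The next lemma is the source of the constant $\rho$. Two disjoint dominating sets of size less than $n/k$ force more than $2n-3n/k$ edges, and small vertices in their intersection do not affect the count.

\begin{lem}\label{lem:meet}
Let $T_1$ and $T_2$ be light for $g_1$ and $g_2$, respectively, and let $\beta\in T_1\sm T_2$. Then some $x\in X$ has $g_1(x)\notin T_1$ and $g_2(x)=\beta$.
\end{lem}
\begin{proof}
Suppose not. Let $f_1,f_2$ be certificates, and put $Z:=A(g_1,T_1)$. Extend $f_2^{-1}(\beta)$ to a maximal independent subset $I$ of $V_\beta\sm Z$. In $f_2$, all vertices of $I\cap B(f_2,T_2)$ can be lifted to $\beta$. So $|I|\le q-1$ by Lemma~\ref{lem:light}(b). The set $O:=I\cap A(f_1,T_1)$ consists of small vertices.

Starting from $f_1$ and working with $T_1$, lift vertices outside $I$ as long as possible. Then lift vertices of $I$ as long as possible. Let $D$ be the final set of vertices colored outside $T_1$, and put $U:=D\cup I$. Again $|D|\le q-1$.

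Each vertex of $I\sm D$ is stuck, so it has a neighbor in $D\sm I$. Now let $u\notin U\cup N(O)$. After the first phase $u$ was stuck, and the vertices colored outside $T_1$ were those of $(D\sm I)\cup O$. So $u$ has at least $|L(u)\sm T_1|\ge1$ neighbors in $D\sm I$. If $|L(u)\sm T_1|=1$, then $\beta\in T_1\subseteq L(u)$, and $u$ has a neighbor in $I\sm O$ by the maximality of $I$. In either case $u$ has at least two neighbors in $U\sm O$.

Let $S$ consist of $U\sm O$ and the vertices outside $U\cup N(O)$. Then $|S|\ge n-k|O|$. Both $D\sm O$ and $I\sm D$ have at most $q-1-|O|$ vertices. Hence
\[
\|S\|\ge2|S\sm U|+|I\sm D|=2|S|-2|D\sm O|-|I\sm D|\ge2|S|-3(q-1-|O|)\ge\rho|S|+3,
\]
a contradiction.
\end{proof}

\begin{cor}\label{cor:tau}
Every $g$ has exactly one light set, which we denote by $\tau(g)$. Furthermore:
\begin{enumerate}
\item every extension $f$ of $g$ to $G$ has $|A(f,\tau(g))|<q$;
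\item if $g_1$ and $g_2$ differ only at $w$ and $\tau(g_1)\ne\tau(g_2)$, then
\[
\tau(g_1)\sm\tau(g_2)=\{g_2(w)\}\quad\text{and}\quad\tau(g_2)\sm\tau(g_1)=\{g_1(w)\};
\]
in particular, recoloring one vertex with a color outside $\tau(g)$ does not change $\tau(g)$;
\item if $\beta\notin\tau(g)$ and $I$ is independent with $g^{-1}(\beta)\subseteq I\subseteq V_\beta$, then $|I|<q$.
\end{enumerate}
\end{cor}
\begin{proof}
The vertex $x$ in Lemma~\ref{lem:meet} has $g_1(x)\ne g_2(x)$. This gives uniqueness and (b). Lemma~\ref{lem:light}(a) then gives existence and (a). For (c), recolor the big vertices of $I$ with $\beta$, one at a time. By (b), the light set does not change. Now give $\beta$ to the small vertices of $I$, extend to $G$, and apply (a).
\end{proof}

\section{Finishing the proof}\label{sec:finish}

Assume in addition that ($\star$) holds. By Corollary~\ref{cor:tau}(a), $X\ne\emptyset$. For $x\in X$, let $\mu(x)$ be the largest number of neighbors of $x$ that all have the same list. Fix $z\in X$ with $\mu(z)$ maximum. Fix also a set $Q\subseteq N(z)$ of $\mu(z)$ vertices with a common list $L_Q$. The edges from $z$ to $Q$ will pay for a loss caused by any other big vertex.

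\begin{lem}\label{lem:jump}
Suppose that $g_1$ and $g_2$ differ only at a vertex $w\ne z$, and that $T_1:=\tau(g_1)$ and $T_2:=\tau(g_2)$ are distinct. Put $T_0:=T_1\cap T_2$ and $c:=g_1(z)$. Then $c\notin T_0$. Moreover, if $c\notin T_1\cup T_2$, then $T_0+c\subseteq L_Q$.
\end{lem}
\begin{proof}
Put $\beta:=g_2(w)$. By Corollary~\ref{cor:tau}(b), we have $T_1=T_0+\beta$, $\beta\notin T_2$ and $g_1(w)\notin T_1$. If the lemma fails, then, as $|T_0|=k-2$, one of the following holds:
\[
\text{(i) }c\in T_0;\qquad\qquad\text{(ii) }c\notin T_1\cup T_2\text{ and }|L_Q\sm(T_0+c)|\ge2.
\]
In both cases the set $Z:=g_2^{-1}(\beta)$ contains $w$ and not $z$.

Extend $g_1$ to $G$. Working with $T_1$, lift vertices outside $Z+z$ as long as possible, and let $D_0$ be the set of vertices now colored outside $T_1$. Then lift vertices of $Z$ as long as possible, which enlarges $D_0$ to a set $D$. Let $I$ be a maximal independent set with
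\[
Z\subseteq I\subseteq Z\cup\bigl(V_\beta\sm(D_0+z)\bigr),
\]
and put $U:=D\cup I$. Note that $D_0\cap I=\{w\}$ and $z\notin I$. Corollary~\ref{cor:tau}(a,b) gives $|D|\le q-1$, and Corollary~\ref{cor:tau}(c) applied to $g_2$ gives $|I|\le q-1$. Since $w\in D\cap I$,
\begin{equation}\label{eq:upper}
2|D|+|I\sm D|\le3q-4.
\end{equation}

Each $u\in I\sm D$ sees every color of $L(u)\sm T_1$ on $N(u)\cap D$. Each $u\notin U+z$ sees every color of $L(u)\sm T_1$ on $N(u)\cap D_0$, and has a neighbor in $I$ if $\beta\in L(u)$. Let $P$ be the set of vertices outside $U+z$ with only one neighbor in $U$. For $u\in P$ we have $T_1\subseteq L(u)$, so this neighbor lies in $D_0\cap I$. Thus it is $w$, and $L(u)=T_1+g_1(w)$. Hence $|P|\le\mu(w)\le|Q|$.

Let each vertex of $(I\sm D)\cup P$ pick one edge to $D$, and let each vertex outside $(U\cup P)+z$ pick two edges to $U$, avoiding $z$ whenever possible. No edge is picked twice. Let $Q'$ be the set of $u\in Q$ such that $uz$ is not picked, and put $S:=V\sm(P\sm Q')$. Counting the picked edges inside $S$ and the edges from $z$ to $Q'$, we get
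\[
\|S\|\ge2|S|-2|D+z|-|I\sm D|+|Q'\sm P|.
\]
Together with \eqref{eq:sparse}, this yields
\begin{equation}\label{eq:lower}
2|D+z|+|I\sm D|>\frac3k|S|+|Q'\sm P|\ge\frac3k\bigl(n-|P|+|Q'|\bigr)\ge3q-\frac3k|Q\sm Q'|.
\end{equation}

In case (i) we have $z\notin U$, so $Q'=Q$. By \eqref{eq:upper}, the left side of \eqref{eq:lower} is at most $3q-2$, a contradiction.

In case (ii) we have $z\in D_0$. Let $u\in Q\sm N(w)$. If $u\in D$, then it picks no edge. If $u\in I\sm D$, then a color of $L_Q\sm(T_0+c)$ other than $\beta$ gives it a neighbor in $D-z$. If $u\notin U$, then each color of $L_Q\sm(T_0+c)$ gives it a neighbor in $U-z$: one in $I$ for $\beta$, and one in $D_0$ for any other color. These neighbors are distinct because $u\notin N(w)$. In all cases $u\in Q'$. So $Q\sm Q'\subseteq N(w)\cap N(z)$, and by Lemma~\ref{lem:order}(b) the right side of \eqref{eq:lower} exceeds $3q-4$. This contradicts \eqref{eq:upper}.
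\end{proof}

Let $c$ be the color that ($\star$) provides for $z$, and let $\mathcal G$ be the set of all $g$ with $g(z)=c$. By ($\star$) and Corollary~\ref{cor:tau}(a),
\begin{equation}\label{eq:nonconst}
\tau\text{ takes at least two values on }\mathcal G.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Necessity is Lemma~\ref{lem:nec}, so it remains to refute \eqref{eq:nonconst} for $k\ge5$. By Lemma~\ref{lem:order}(c), order $X$ as $v_1=z,v_2,\dots$ so that each vertex has at most $k-3$ earlier neighbors. Take the largest $h$ such that two members of $\mathcal G$ with different light sets agree on $v_1,\dots,v_{h-1}$. Then $h\ge2$, and on $\mathcal G$ the light set is determined by the colors of $v_1,\dots,v_h$. So the two members give $w:=v_h$ distinct colors $\beta_1,\beta_2$.

Keep their common coloring of $v_1,\dots,v_{h-1}$. It leaves a third color $\beta_3$ available for $w$. Color $v_{h+1},v_{h+2},\dots$ greedily so that the neighbors of $w$ avoid $\beta_1,\beta_2,\beta_3$. This is possible because such a neighbor has at most $k-4$ other earlier neighbors. Giving $w$ the color $\beta_i$ now yields $g_i\in\mathcal G$ for $i\in[3]$. Put $T_i:=\tau(g_i)$, so that $T_1\ne T_2$.

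By Corollary~\ref{cor:tau}(b), if $T_i\ne T_j$ then $\beta_i\notin T_i$ and $T_i+\beta_i=T_j+\beta_j$. Since $T_3$ differs from $T_1$ or from $T_2$, there is a $k$-set $L_0\supseteq\{\beta_1,\beta_2,\beta_3\}$ with $T_i=L_0-\beta_i$ for all $i$. The three sets $T_i\cap T_j$ with $i<j$ cover $L_0$. Apply Lemma~\ref{lem:jump} to all three pairs. Its first conclusion gives $c\notin L_0$. Its second then gives $L_0+c\subseteq L_Q$, which is impossible because $|L_Q|=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
Only sufficiency needs proof. Let all lists be $[k]$, so that SE $L$-colorings are equitable $k$-colorings. The graph $G$ is $(k-2)$-degenerate, so ($\star$) holds by Lemma~\ref{lem:nec}. For $k\ge5$ apply Theorem~\ref{thm:main}, whose part (b) is proved in Section~\ref{sec:large}.

Let $k=4$, and let $G$ be a counterexample. All light sets are $3$-subsets of $[4]$. By \eqref{eq:nonconst}, some $g$ has $g(z)\in\tau(g)$. Among all such $g$, choose one for which $Z:=g^{-1}(\beta)$ is smallest, where $\beta$ is the color missing from $\tau(g)$. Since $G$ has an independent $q$-set, Corollary~\ref{cor:tau}(c) shows that $Z\ne\emptyset$. Pick $w\in Z$, and note that $w\ne z$.

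The graph $G+wz$ is $2$-degenerate. Indeed, a subgraph with minimum degree at least $3$ would have $s\ge4$ vertices and at least $3s/2-1\ge5s/4$ edges of $G$. So there is $g_2$ with $g_2^{-1}(\beta)=Z-w$ and $g_2(w)\ne g_2(z)$. Obtain $g_1$ from $g_2$ by recoloring $w$ with $\beta$.

If $\tau(g_1)\ne\tau(g)$, then $\beta\in\tau(g_1)\sm\tau(g)$, and Lemma~\ref{lem:meet} gives $x\in Z$ with $g_1(x)\ne\beta$, which is false. So $\tau(g_1)=\tau(g)$. The minimality of $Z$ gives $\tau(g_2)\ne\tau(g)$. By Corollary~\ref{cor:tau}(b), $\tau(g_1)\cap\tau(g_2)=[4]\sm\{\beta,g_2(w)\}$. This set contains $g_1(z)$, contradicting Lemma~\ref{lem:jump}.
\end{proof}

\section{Graphs with minimum degree at least two}\label{sec:mindeg}

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}]
Condition \eqref{eq:five} implies $\mad(G)<\frac{14}5$ and excludes $F_5$, which has $11$ vertices and $15$ edges. Sharpness is Example~\ref{ex:five}. So by Theorem~\ref{thm:main}(a), it suffices to verify ($\star$) under the hypotheses of the first assertion. Fix a vertex $z$, any $c\in L(z)$, and a set $T$ of $k-1$ colors.

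Put $R:=V-z$ if $c\in T$, and $R:=(V-z)\sm N(z)$ otherwise. Let $I$ be a maximum independent set of $G[R]$, and put $\sigma:=\sigma_I(V-z)$. Assign to each $v\in I$ a \emph{target} color in $L(v)\sm T$.

Give $z$ the color $c$, and color the other vertices in the ordering of Lemma~\ref{lem:order}(c). Each has at least three available colors. A vertex of $I$ takes its target if it is available, and any available color otherwise. A vertex $x\notin I$ takes an available color from $T$ if there is one. If there is none, it takes an available color that is the target of at most $d_I(x)/3$ of its neighbors. In this last case $x$ itself is colored outside $T$, so the net loss it causes is at most $d_I(x)/3-1$. No target is lost because of $z$. Hence the number $m$ of vertices other than $z$ that are colored outside $T$ satisfies
\begin{equation}\label{eq:targets}
3m\ge3|I|-\sigma.
\end{equation}

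Suppose $c\in T$. As $d(z)\ge2$, Lemma~\ref{lem:turan} gives $\|G\|\ge2n-3|I|+\sigma$. By \eqref{eq:targets} and \eqref{eq:sparse}, $3m\ge2n-\|G\|>3q$, as required.

Suppose $c\notin T$. Let $K$ be the vertex set of a component of $G[N(z)]$, and let $j$ be the number of edges from $K$ to $R$. Then $K$ meets at least $2|K|-1+j$ edges. If $j\ge1$, this is at least $2|K|+\sigma_I(K)$. If $j=0$, then $\sigma_I(K)=0$, and $K$ contains an edge because $\delta(G)\ge2$. Since $F_5\not\subseteq G$, at most four components have $j=0$. With Lemma~\ref{lem:turan} we get
\[
\|G\|\ge2(n-1)-3|I|+\sigma-4.
\]
So $3m\ge2n-6-\|G\|>3q-6$, and $m\ge q-1$. Counting $z$ as well, at least $q$ vertices are colored outside $T$.
\end{proof}

\section{The optimal bound for many colors}\label{sec:large}

Suppose that Theorem~\ref{thm:main}(b) fails for every $k_0$. Then there is a sequence of pairs $(G,L)$ with $k\to\infty$ that satisfy $\mad(G)<4-\frac6{2k-1}$ and ($\star$) but have no SE coloring. Asymptotic notation refers to this sequence, and \emph{almost all} vertices means all but $o(n)$. We have $n>k$, since otherwise all vertices could get distinct colors. So $q\ge1$ and $n<2kq$. The graph $G$ is $3$-degenerate. If $m$ vertices outside a nonempty set $S$ each have two neighbors in $S$, then $2m<(2-\frac3{2k-1})(m+|S|)$, and so
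\begin{equation}\label{eq:common}
m<4k|S|/3.
\end{equation}

Let $Y$ be the set of vertices of degree at least $0.99n$. As $\|G\|<2n$, we have $|Y|\le2$. A \emph{seed} is an $r$-bounded $L$-coloring $h$ of $G[F]$, where $Y\subseteq F$ and $|F|\le4q$, such that $V\sm F$ has an ordering in which each vertex has at most $k/2$ neighbors that are earlier or in $F$. When $|F|\le4$, such an ordering exists by degeneracy.

\begin{lem}\label{lem:seed}
For every seed $h$ there is a set $T$ of at most $k-1$ colors such that $|A(h,T)|<n-\kappa(|T|)$, and almost all vertices $u$ satisfy $L(u)\sm T\subseteq h(N(u)\cap F)$.
\end{lem}
\begin{proof}
Put $s:=k^{1/3}$. Let $H$ be the set of vertices outside $F$ of degree greater than $s$, and call the vertices outside $F\cup H$ \emph{low}. Then $|F\cup H|=o(n)$. Color $H$ in the ordering of the seed. Each vertex chooses uniformly at random a color from its list that is not on a colored neighbor and has so far been used fewer than $q$ times. Only $o(k)$ colors are used $q$ or more times, so there are always at least $k/3$ choices. The resulting coloring of $F\cup H$ is $r$-bounded.

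Call an ordered pair $(u,u')$ of low vertices \emph{unlucky} if $|L(u)\sm L(u')|\le2s$ and some $x\in(N(u)\cap H)\sm N(u')$ has a color that lies in $L(u)\sm L(u')$ or appears on $N(u')\cap(F\cup H)$. A vertex of $H$ gets a given color with probability at most $3/k$. The same bound holds for two given vertices of $H$ to get equal colors. So a pair is unlucky with probability at most $9s^2/k=o(1)$. Fix an outcome with $o(n^2)$ unlucky pairs.

Extend the coloring greedily to $G$. Apply Lemma~\ref{lem:shift} with $t=r$, where each vertex of $F\cup H$ has only its present color in its list. We get $f$ and $T$ with $|B(f,T)|>\kappa(|T|)$ such that all low vertices of $B(f,T)$ are stuck. Thus $|T|\le k-1$ and $|A(h,T)|\le|A(f,T)|<n-\kappa(|T|)$. Since the coloring of $F\cup H$ is $r$-bounded, $B(f,T)$ contains a low vertex. Hence $k-|T|\le s$ and $|A(f,T)|\le sn/k$.

Let $W$ be the set of low vertices in $B(f,T)$ with no low neighbor in $A(f,T)$. As $s^2n/k=o(n)$, almost all vertices are in $W$. For $u\in W$, every color of $L(u)\sm T$ appears on $N(u)\cap(F\cup H)$. So $|L(u)\sm T|\le s$ and $|T\sm L(u)|\le s$, and therefore $|L(u)\sm L(u')|\le2s$ for all $u,u'\in W$.

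Suppose that $u\in W$ has a neighbor $x\in H$ with $f(x)\in L(u)\sm T$. For each $u'\in W\sm N(x)$, either $f(x)\notin L(u')$ or $f(x)$ appears on $N(u')\cap(F\cup H)$. So $(u,u')$ is unlucky. As $x\notin Y$, there are at least $(0.01-o(1))n$ such $u'$. Hence there are only $o(n)$ such $u$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Passing to a subsequence, we may assume that $|Y|$ is constant. If $Y=\emptyset$, then the empty seed contradicts Lemma~\ref{lem:seed}, since $L(u)\sm T$ is never empty.

\smallskip
\emph{Case 1: $Y=\{z\}$.} Let $c$ be the color that ($\star$) provides for $z$, and apply Lemma~\ref{lem:seed} to the seed $z\mapsto c$. We obtain a set $T$ of $k-1$ colors with $c\notin T$ such that almost all vertices are adjacent to $z$ and have list $T+c$. By ($\star$), some $L$-coloring $f$ has $f(z)=c$ and $|A(f,T)|\ge q$.

Start with $F:=V$. Repeatedly delete a vertex other than $z$ that has at most $k/2$ neighbors in $F$, provided that at least $q$ vertices of $A(f,T)$ remain. At the end exactly $q$ remain, since otherwise a vertex of degree at most $3$ in $G[F-z]$ could be deleted. Each vertex of $K:=F\cap B(f,T)$ has more than $k/2$ neighbors in $F$. So $k|K|/4\le\|F\|<2(q+|K|)$, which gives $|K|<8q/(k-8)\le q$. Thus the restriction of $f$ to $F$ is a seed.

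Let $T'$ be the set that Lemma~\ref{lem:seed} gives for this seed. As $q=n-\kappa(k-1)$, we have $T'\ne T$, so there is $\beta\in T\sm T'$. Almost all vertices then have a neighbor in $F$ colored $\beta$, and that neighbor lies in $K$. So $K\ne\emptyset$, and \eqref{eq:common} with $S=K+z$ gives
\[
(1-o(1))n\le8k|K|/3=O(q)=o(n),
\]
a contradiction.

\smallskip
\emph{Case 2: $Y=\{y,z\}$.} The vertices $y,z$ have at least $0.98n$ common neighbors, so $n<2.8k$ by \eqref{eq:common}. Hence $q\le2$. The number $m:=n-\kappa(k-2)$ equals $2$ if $n\le2k-2$, equals $3$ if $n=2k-1$, and equals $4$ if $q=2$. Let $L_0$ be a most frequent list.

Consider a seed $h$ with $|F|\le4$, and let $T$ be given by Lemma~\ref{lem:seed}. At most $0.02n+1$ edges avoid $Y$, so at least $0.9n$ vertices $u$ satisfy $L(u)\sm T\subseteq h(Y)$. In particular $|T|\ge k-2$. If $|T|=k-2$, then $h(y)$ and $h(z)$ are distinct colors outside $T$. If $|T|=k-1$, then $1\le|A(h,T)|<q$, so $q=2$ and exactly one of $y,z$ is colored outside $T$. In both cases those $0.9n$ vertices have list $T\cup h(Y)$, which must be $L_0$. Therefore \emph{every such seed gives $y$ and $z$ distinct colors of $L_0$, and satisfies one of the following:}
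\begin{enumerate}[label=(\roman*)]
\item $|A(h,L_0\sm h(Y))|<m$;
\item $q=2$, and $A(h,L_0-h(v))=\{v\}$ for some $v\in Y$.
\end{enumerate}

As $n>k$, every $L$-coloring of $G[Y]$ is a seed. It follows that $L(y)=L(z)=L_0$, that $yz\in E$, and that $n\ge2k-1$. Let $R$ be the set of vertices outside $Y$ that are not adjacent to both $y$ and $z$. By Example~\ref{ex:book}, $G$ does not contain $K_{1,1,2k-3}$. So $|R|\ge n-2k+2\ge1$.

For any $u\in R$ and $\gamma\in L(u)$, there is an $L$-coloring $h$ of $G[Y+u]$ with $h(u)=\gamma\notin L_0\sm h(Y)$. Indeed, if $\gamma\in L_0$, we also give $\gamma$ to a nonneighbor of $u$ in $Y$. If $n=2k-1$, this seed violates both (i) and (ii). So $q=2$ and $|R|\ge2$.

If some vertex $u'$ has $L(u')\ne L_0$, color $u'$ outside $L_0$. Then use the construction above with $u\in R-u'$ and with $\gamma$ different from the color of $u'$. This seed violates (i) and (ii). So all lists equal $L_0$. By ($\star$), each of $y,z$ now has a nonneighbor, which lies in $R$. As $|R|\ge2$, we can choose distinct nonneighbors $y'$ of $y$ and $z'$ of $z$. Give one color to $y,y'$ and another to $z,z'$. This seed also violates (i) and (ii), a final contradiction.
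\end{proof}

\section{Concluding remarks}\label{sec:rem}

\noindent 1. For $5\le k<k_0$ we have not found the exact range of Theorem~\ref{thm:main}. The threshold lies between $4-\frac6k$ and $4-\frac6{2k-1}$, and we conjecture that the larger value is correct. We made no attempt to estimate $k_0$.

\medskip
\noindent 2. We do not know whether Theorem~\ref{thm:main}(a) holds for $k\in\{3,4\}$ with arbitrary lists, so our results do not imply Theorem~\ref{thm:KKX}. For $k=4$, the only missing step is the choice of a third color for $w$ in Section~\ref{sec:finish}.

\end{document}
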